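\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Solvable hypo Lie algebras via the nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of five-dimensional solvable Lie algebras with a hypo structure, due to Conti, Fern\'andez and Santisteban. The condition on the two $3$-forms of a hypo structure is rewritten as one bracket relation between two complex vectors. This relation is an eigenvalue equation on a nilpotent ideal, and solving it produces the list directly. The classification of five-dimensional Lie algebras is not used.
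\end{abstract}

\vskip5pt\centerline{\small\textbf{MSC classification}: Primary 53C25; Secondary 53C15, 17B30}\vskip15pt

\section*{Introduction}

An oriented hypersurface in a Calabi--Yau threefold carries an $\SU(2)$-structure $(\alpha,\omega_1,\omega_2,\omega_3)$ for which
\[d\omega_1=0,\qquad d\bigl(\alpha\wedge(\omega_2+i\omega_3)\bigr)=0.\]
Conti and Salamon \cite{CS} called such structures \emph{hypo}, and showed that in the real-analytic case they all arise in this way. Left-invariant hypo structures on Lie groups thus lead to metrics of cohomogeneity one with holonomy in $\SU(3)$, and one would like to know which Lie algebras admit them.

The nilpotent case was settled in \cite{CS}; see \cite{Conti} for a description of all the structures and their evolution. Solvable Lie algebras with a hypo-contact structure were determined by de Andr\'es, Fern\'andez, Fino and Ugarte \cite{AFFU}. The general solvable case is the main theorem of Conti, Fern\'andez and Santisteban \cite{CFS}. Their proof, the only one we know, develops several obstructions in terms of the spaces of closed $2$-forms and $3$-forms. It then tests them on the $66$ families in Mubarakzyanov's classification \cite{Mub,BLZ}, treating special values of the parameters separately.

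\medskip
In this paper we prove the same theorem without that classification, and without computing the spaces of closed forms. The result (Theorem~\ref{thm:main}) can be summarized as follows: a solvable Lie algebra is hypo precisely when it is a semidirect product $\R^4\rtimes_D\R$ with $D\in\lie{sp}(4,\R)$, or one of the nine Lie algebras of Table~\ref{table:nine}.

The starting point is that the complex $3$-form $\alpha\wedge(\omega_2+i\omega_3)$ is decomposable, so it is the contraction of a volume form with two complex vectors $X,Y$. It is closed if and only if
\[[X,Y]=\tau(X)Y-\tau(Y)X,\qquad \tau=\tr\ad.\]
If $Y$ is chosen in the complexification of a nilpotent ideal, then $Y$ is an eigenvector of $\ad X$ \emph{whose eigenvalue is the trace of $\ad X$}. Moreover $\omega_1(Y,\bar Y)\neq0$, and since $\omega_1$ is closed this gives a second relation among the eigenvalues. These two relations leave very few possibilities. Only five nilpotent ideals need to be considered, with the following outcome:
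\[\begin{array}{l|l}
\text{ideal} & \text{hypo Lie algebras}\\ \hline
\R^4 & \R^4\rtimes_D\R,\quad D\in\lie{sp}(4,\R)\\
\lie h_3\oplus\R & D_1,\ D_2,\ D_4(1,-3),\ D_4(-2,3)\\
\lie n_4 & D_{15}(-1)\\
\R^3 & D_{18}(-1,-1),\ D_{20}(-2,0),\ \lie e(2)\oplus\lie{aff}(\R)\\
\lie h_3 & D_{22}
\end{array}\]
Here $\lie h_3$ is the Heisenberg algebra, $\lie n_4$ is the four-dimensional filiform algebra, and the names $D_k$ are those of \cite{Diatta,CFS}.

\medskip
Several ingredients are borrowed. Sorting solvable Lie algebras by their nilradical is Mubarakzyanov's method. Passing from forms to multivectors by means of a volume form goes back to Koszul \cite{Koszul}, and is used for $\SU(2)$-structures in \cite{Conti}. The trace form $\tau$ plays a central part in \cite{CFS}, where the first step of our Lemma~\ref{lemma:trace} appears. Symplectic derivations of an abelian ideal occur in Freibert's study of hypo structures in dimension seven \cite{Freibert}. The existence of the examples is known from \cite{CS,AFFU,CFS}; we verify it again, in some cases by adapting the coframes given there.

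Apart from linear algebra and Lie's theorem, we use two standard facts. First, the nilradical of a solvable Lie algebra $\lie g$ contains $[\lie g,\lie g]$ and consists of the $x$ for which $\ad x$ is nilpotent. Second, the nilpotent Lie algebras of dimension three and four are $\R^3$, $\lie h_3$, $\R^4$, $\lie h_3\oplus\R$ and $\lie n_4$ (see e.g.\ \cite{deGraaf}).

\section{A criterion and an obstruction}

Throughout, $\lie g$ is a real Lie algebra of dimension five and $\tau(x)=\tr\ad x$. Brackets and forms are extended complex-linearly to $\lie g_\C$. We describe $\lie g$ by the list $(de^1,\dotsc,de^5)$, where $de^k(x,y)=-e^k([x,y])$, and abbreviate $e^i\wedge e^j$ to $e^{ij}$. A $2$-form $\omega$ is closed if and only if
\begin{equation}\label{eqn:closed}
\omega([x,y],z)+\omega(y,[x,z])=\omega(x,[y,z]),\qquad x,y,z\in\lie g.
\end{equation}
In particular, a closed $2$-form restricts to a $\lie g$-invariant form on every abelian ideal, and it satisfies $\omega([x,y],z)=0$ whenever $z$ commutes with $x$ and $y$.

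\begin{definition}
A coframe $f^1,\dotsc,f^5$ on $\lie g$ defines a \emph{hypo structure} if the forms
\[\omega=f^{12}+f^{34},\qquad \Psi=f^5\wedge(f^1+if^2)\wedge(f^3+if^4)\]
are closed. If such a coframe exists, we say that $\lie g$ is \emph{hypo}.
\end{definition}

In the notation of the introduction, $\omega=\omega_1$ and $\Psi=\alpha\wedge(\omega_2+i\omega_3)$.

\begin{proposition}\label{prop:criterion}
The Lie algebra $\lie g$ is hypo if and only if there are a closed real $2$-form $\omega$ and a complex plane $\lie q=\Span{X,Y}\subset\lie g_\C$ such that $\omega(X,Y)=0$, the Hermitian form $h(Z,W)=\frac i2\omega(Z,\bar W)$ is positive definite on $\lie q$, and
\begin{equation}\label{eqn:bracket}
[X,Y]=\tau(X)Y-\tau(Y)X.
\end{equation}
\end{proposition}
\begin{proof}
A coframe with dual frame $f_1,\dotsc,f_5$ determines $\omega=f^{12}+f^{34}$ and an isotropic plane $\lie q$ with $h$-orthonormal basis
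\[X=f_1+if_2,\qquad Y=f_3+if_4.\]
Conversely, given $\omega$ and an isotropic plane on which $h$ is positive, write an $h$-orthonormal basis in this way. Then $\omega(f_1,f_2)=\omega(f_3,f_4)=1$, and the planes $\Span{f_1,f_2}$, $\Span{f_3,f_4}$ are $\omega$-orthogonal. Taking $f_5$ to span $\ker\omega$, we obtain a frame with $\omega=f^{12}+f^{34}$.

Both sides of \eqref{eqn:bracket} are bilinear and skew, so this condition does not depend on the basis of $\lie q$. It remains to show that it is equivalent to $d\Psi=0$. Put $\nu=f^{12345}$. The form $\Psi$ is annihilated by $X$ and $Y$, so it is a nonzero multiple of $X\hook Y\hook\nu$. Since $d(Z\hook\nu)=\mathcal L_Z\nu=-\tau(Z)\nu$ for all $Z$, Cartan's formula gives
\[d(X\hook Y\hook\nu)=\bigl([X,Y]-\tau(X)Y+\tau(Y)X\bigr)\hook\nu.\qedhere\]
\end{proof}

Whenever $\lie g$ is assumed to be hypo, $\omega$ and $\lie q$ will be as in Proposition~\ref{prop:criterion}. Note that $\omega(Z,\bar Z)\neq0$ for every nonzero $Z\in\lie q$. The obstruction comes from choosing the basis of $\lie q$ suitably, which we do in two ways.

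\begin{lemma}\label{lemma:trace}
If $\lie g$ is hypo and $\tau\neq0$, there are $X,Y\in\lie g_\C$ with
\[\tau(X)=1,\qquad [X,Y]=Y,\qquad \omega(Y,\bar Y)\neq0.\]
\end{lemma}
\begin{proof}
The form $\omega^2=2f_5\hook\nu$ is closed, so $\tau(f_5)=0$. Hence $\tau$ does not vanish on $\lie q$. Apply \eqref{eqn:bracket} to a basis with $\tau(X)=1$, $\tau(Y)=0$.
\end{proof}

\begin{lemma}\label{lemma:eigen}
Let $\lie g$ be hypo, and let $\lie u$ be a nilpotent ideal of codimension one. Then either $\lie u$ is abelian and $\omega|_{\lie u}$ is nondegenerate, or there are $T\in\lie g\setminus\lie u$, $U\in\lie u$ and $Y\in\lie u_\C$ such that
\begin{equation}\label{eqn:eigen}
DY+i[U,Y]=tY,\qquad \omega(Y,\bar Y)\neq0,
\end{equation}
where $D=\ad T|_{\lie u}$ and $t=\tr D$.
\end{lemma}
\begin{proof}
Let $\beta$ be a real $1$-form with kernel $\lie u$, and observe that $\tau$ vanishes on $\lie u$. If $\beta$ is nonzero on $\lie q$, choose a basis with $\beta(X)=1$, $\beta(Y)=0$, and write $X=T+iU$. Then $U\in\lie u$, and \eqref{eqn:bracket} becomes \eqref{eqn:eigen}.

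Otherwise $\lie u_\C=\lie q\oplus\bar{\lie q}$, the form $\omega|_{\lie u}$ is nondegenerate, and $\lie q$ is abelian by \eqref{eqn:bracket}. If $\lie u$ is not abelian, its centre contains a nonzero $z\in[\lie u,\lie u]$. Write $z=Z+\bar Z$ with $Z\in\lie q$. Then $Z$ commutes with $\lie q$, and $Z=z-\bar Z$ commutes with $\bar{\lie q}$. So $Z$ is central in $\lie u_\C$, and \eqref{eqn:closed} gives $\omega(Z,\bar Z)=\omega(Z,z)=0$, a contradiction.
\end{proof}

\begin{remark}
The second half of this proof is an easy case of the classical fact that nilpotent K\"ahler Lie algebras are abelian \cite{Hano}.
\end{remark}

\section{Almost abelian Lie algebras}

We begin with the Lie algebras that have an abelian ideal of codimension one, called \emph{almost abelian}. They account for all the continuous families.

\begin{proposition}\label{prop:almostabelian}
Let $\lie g=\lie u\rtimes_D\R$ with $\lie u=\R^4$. Then $\lie g$ is hypo if and only if $D$ leaves invariant a symplectic form on $\lie u$. The Lie algebras so obtained are those of Table~\ref{table:almostabelian}.
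\end{proposition}
\begin{proof}
An invariant symplectic form on $\lie u$, extended by zero, is a closed form on $\lie g$. Any symplectic basis of $\lie u$ then gives $X,Y$ as in Proposition~\ref{prop:criterion}, both sides of \eqref{eqn:bracket} being zero.

Conversely, let $\lie g$ be hypo. The form $\omega|_{\lie u}$ is $D$-invariant, so we may suppose it is degenerate. By Lemma~\ref{lemma:eigen}, $DY=tY$, and hence $D\bar Y=t\bar Y$. Invariance gives $2t\,\omega(Y,\bar Y)=0$, so $t=0$. Thus $D$ vanishes on the plane $P=\Span{\re Y,\im Y}$, on which $\omega$ is nondegenerate. Its $\omega$-orthogonal complement $P'$ in $\lie u$ is a $D$-invariant plane, and $D$ is traceless on it. So $D$ leaves invariant the sum of an area form on $P$ and an area form on $P'$.

To obtain the table, we recall the Jordan forms in $\lie{sp}(4,\R)$ (cf.\ \cite{Williamson}). A direct sum of two traceless $2\times2$ blocks leaves a symplectic form invariant. Each block is zero ($0$), nonzero nilpotent ($N$), or has nonzero real ($H$) or imaginary ($E$) eigenvalues. Up to rescaling $D$, this gives the first ten rows.

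An arbitrary $D\in\lie{sp}(4,\R)$ is similar to $-D$, so its eigenvalues are $\pm a,\pm b$. Moreover $D^2$ has even rank, because it defines a skew form via the symplectic form; this rules out nilpotent Jordan type $(3,1)$. Hence, if $D$ is not a sum of two traceless $2\times 2$ blocks, one of the following holds:
\begin{itemize}
\item $D$ is a single nilpotent Jordan block;
\item $D$ has two Jordan blocks of size two, with eigenvalues $\pm a\neq0$ that are real or imaginary;
\item the eigenvalues are $\pm a,\pm\bar a$, with $a$ neither real nor imaginary.
\end{itemize}
After rescaling, these give the last four rows, in each of which an invariant symplectic form is displayed.
\end{proof}

\begin{table}[ht]
\caption{\label{table:almostabelian}Almost abelian hypo Lie algebras ($p,r\neq0$)}
\small
\[\begin{array}{|l|l|l|}
\hline
\text{Name}&\text{Structure equations}&\text{Blocks or form}\\ \hline
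\R^5&(0,0,0,0,0)&0\oplus0\\
\lie h_3\oplus\R^2&(e^{23},0,0,0,0)&N\oplus0\\
\lie e(1,1)\oplus\R^2&(e^{13},-e^{23},0,0,0)&H\oplus0\\
\lie e(2)\oplus\R^2&(e^{23},-e^{13},0,0,0)&E\oplus0\\
A_{5,1}&(e^{35},e^{45},0,0,0)&N\oplus N\\
A_{5,8}(-1)&(e^{25},0,e^{35},-e^{45},0)&N\oplus H\\
A_{5,14}(0)&(e^{25},0,e^{45},-e^{35},0)&N\oplus E\\
A_{5,7}(p,-p,-1)&(e^{15},pe^{25},-pe^{35},-e^{45},0)&H\oplus H\\
A_{5,13}(-1,0,r)&(e^{15},-e^{25},re^{45},-re^{35},0)&H\oplus E\\
A_{5,17}(0,0,r)&(e^{25},-e^{15},re^{45},-re^{35},0)&E\oplus E\\ \hline
A_{5,2}&(e^{25},e^{35},e^{45},0,0)&e^{14}-e^{23}\\
A_{5,15}(-1)&(e^{15}+e^{25},e^{25},e^{45}-e^{35},-e^{45},0)&e^{14}-e^{23}\\
A_{5,18}(0)&(e^{25}+e^{35},e^{45}-e^{15},e^{45},-e^{35},0)&e^{13}+e^{24}\\
A_{5,17}(p,-p,1)&(e^{25}+pe^{15},pe^{25}-e^{15},e^{45}-pe^{35},-e^{35}-pe^{45},0)&e^{13}+e^{24}\\ \hline
\end{array}\]
\end{table}

\section{Nine further examples}

The remaining hypo Lie algebras will turn out to be those of Table~\ref{table:nine}. When reading the table, it helps to remember that a term $c\,e^{ij}$ in $de^k$ contributes $c\,e_k$ to $[e_j,e_i]$.

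\begin{table}[ht]
\caption{\label{table:nine}The other solvable hypo Lie algebras}
\small
\[\begin{array}{|l|l|c|}
\hline
\text{Name}&\text{Structure equations}&\tau\\ \hline
D_1&(e^{24}+e^{35},0,0,0,0)&0\\
D_2&(e^{34}+e^{25},e^{35},0,0,0)&0\\
D_4(1,-3)&(-e^{23}-2e^{15},-e^{25},-e^{35},3e^{45},0)&-e^5\\
D_4(-2,3)&(e^{15}-e^{23},-e^{25},2e^{35},-3e^{45},0)&-e^5\\
D_{15}(-1)&(-e^{15}-e^{24},-e^{34},e^{35},-e^{45},0)&-e^5\\
D_{18}(-1,-1)&(-e^{14},-e^{25},e^{34}+e^{35},0,0)&0\\
D_{20}(-2,0)&(2e^{14},-e^{24}-e^{35},e^{25}-e^{34},0,0)&0\\
D_{22}&(e^{23}+2e^{14},e^{24}+e^{35},e^{34}-e^{25},0,0)&4e^4\\
\lie e(2)\oplus\lie{aff}(\R)&(e^{23},-e^{13},0,0,e^{45})&-e^4\\ \hline
\end{array}\]
\end{table}

\begin{proposition}\label{prop:nine}
Every Lie algebra in Table~\ref{table:nine} is hypo.
\end{proposition}
\begin{proof}
We apply Proposition~\ref{prop:criterion} with the following data.
{\small
\[\begin{array}{l|l|l|l}
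&\omega&X&Y\\ \hline
D_1&de^1&e_2+ie_4&e_3+ie_5\\
D_2&e^{24}+e^{15}&e_2+ie_4&e_1+e_3+ie_5\\
D_4(1,-3)&-de^1&e_1+ie_5&e_2+ie_3\\
D_4(-2,3)&e^{21}+e^{53}&e_5+2ie_3&e_2+ie_1\\
D_{15}(-1)&-de^1&e_1-e_3+ie_5&e_2+ie_4\\
D_{18}(-1,-1)&-d(e^1+e^2+e^3)&e_4+e_5+i(2e_3-e_1-e_2)&e_4-e_5+i(e_2-e_1)\\
D_{20}(-2,0)&d(e^2-e^1)&e_4+i(2e_1-e_2)&e_5+ie_3\\
D_{22}&de^1&e_1+3e_5+ie_4&e_2+ie_3\\
\lie e(2)\oplus\lie{aff}(\R)&e^{12}+e^{43}&e_4+ie_3&e_1+ie_2
\end{array}\]}%
In each row $\omega$ is closed, $\tau(Y)=0$ and $[X,Y]=\tau(X)Y$. The planes $\Span{\re X,\im X}$ and $\Span{\re Y,\im Y}$ are $\omega$-orthogonal, so $\omega(X,Y)=h(X,Y)=0$. Finally, $h(X,X)=\omega(\re X,\im X)$ and $h(Y,Y)=\omega(\re Y,\im Y)$ are positive.
\end{proof}

\section{Nilpotent ideals of codimension one}

We now solve \eqref{eqn:eigen} when $\lie u$ is not abelian, keeping the notation of Lemma~\ref{lemma:eigen}.

\begin{proposition}\label{prop:h3R}
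A hypo Lie algebra with an ideal $\lie u\cong\lie h_3\oplus\R$ is almost abelian, or isomorphic to $D_1$, $D_2$, $D_4(1,-3)$ or $D_4(-2,3)$.
\end{proposition}
\begin{proof}
Let $\lie z$ be the two-dimensional centre of $\lie u$, and let $[\lie u,\lie u]=\R z\subset\lie z$. Denote by $B$ the map induced by $D$ on $\lie u/\lie z$, by $b$ its trace, and by $c$ the eigenvalue of $D$ on $\lie z/\R z$. Then
\[Dz=bz,\qquad t=2b+c.\]
By \eqref{eqn:closed}, $\omega(z,\lie z)=0$, so $\omega$ vanishes on $\lie z$ and $Y\notin\lie z_\C$. By \eqref{eqn:eigen}, the classes of $\re Y$ and $\im Y$ in $\lie u/\lie z$ lie in $\ker(B-t)$. There are two cases.
\begin{itemize}
\item \emph{These classes are independent.} Then $B=t\,\mathrm{Id}$, $b=2t$ and $c=-3t$. If $t\neq0$, then $D$ is diagonalizable, with eigenvalues $t,t$ on $\lie u/\lie z$ and $2t,-3t$ on $\lie z$. A basis of eigenvectors identifies $\lie g$ with $D_4(1,-3)$. If $t=0$, then $b=c=0$, and $y=\re Y$ satisfies $Dy\in\R z$.

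\item \emph{They are dependent.} Multiplying $Y$ by a scalar, we can write $Y=y+iv$ with $y\in\lie u\setminus\lie z$, $v\in\lie z$ and $\omega(y,v)\neq0$. If $[U,y]=kz$, then \eqref{eqn:eigen} reads
\[Dy=ty,\qquad Dv=tv-kz.\]
Applying \eqref{eqn:closed} to $(T,y,v)$ and $(T,y,z)$, we find
\[2t\,\omega(y,v)=k\,\omega(y,z),\qquad (t+b)\,\omega(y,z)=0.\]
If $t\neq0$, it follows that $\omega(y,z)\neq0$, $b=-t$ and $c=3t$. So $D$ has the distinct eigenvalues $t,-2t$ on $\lie u/\lie z$ and $-t,3t$ on $\lie z$, and $\lie g\cong D_4(-2,3)$. If $t=0$, then either $\omega(y,z)\neq0$ and so $b=0$, or $v\notin\R z$ and so $c=0$. Since $2b+c=0$, both $b$ and $c$ vanish.
\end{itemize}

In both cases we are left with $b=c=0$ and a vector $y\in\lie u\setminus\lie z$ such that $Dy\in\R z$. Choose $x\in\lie u$ with $[x,y]=z$. Adding a multiple of $x$ to $T$, we have
\[Dy=Dz=0,\qquad D\lie z\subset\R z,\qquad Dx\in\R y+\lie z,\]
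the last because $B$ is traceless. If $D\lie z=0$, then $\R T+\R y+\lie z$ is an abelian ideal of codimension one.

Otherwise, take $w\in\lie z$ with $Dw=z$, and add a multiple of $w$ to $x$ so that $Dx\in\Span{y,w}$. Put $P=\Span{T,x}$ and $Q=\Span{y,w}$. Then $z$ is central, $[Q,Q]=0$, $[P,P]\subset Q$, and the bracket $P\times Q\to\R z$ is a nondegenerate pairing. If $[P,P]=0$, this is $D_1$. If not, choose a basis $e_3,e_5$ of $P$ such that $e_3$ commutes with the line $[P,P]$. Set $e_2=[e_5,e_3]$ and $e_1=[e_5,e_2]$, and define $e_4\in Q$ by $[e_4,e_5]=0$, $[e_4,e_3]=e_1$. This basis identifies $\lie g$ with $D_2$.
\end{proof}

\begin{proposition}\label{prop:n4}
A solvable hypo Lie algebra with nilradical $\lie u\cong\lie n_4$ is isomorphic to $D_{15}(-1)$.
\end{proposition}
\begin{proof}
Take a basis of $\lie u$ whose nonzero brackets are $[x_1,x_2]=x_3$ and $[x_1,x_3]=x_4$. The centre $\R x_4$, the derived algebra $\Span{x_3,x_4}$ and its centralizer $\lie w=\Span{x_2,x_3,x_4}$ are preserved by all derivations. So $D$ is triangular, with diagonal entries
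\[a,\quad b,\quad a+b,\quad 2a+b,\]
and $t=4a+3b$. Here $(a,b)\neq(0,0)$, because $T$ is not in the nilradical. Since $\ad U$ is strictly triangular, \eqref{eqn:eigen} shows that if $x_j$ is the first basis vector occurring in $Y$, then $t$ is the $j$-th diagonal entry.

Suppose $Y\in\lie w_\C$. Then $\omega$ restricts to a nonzero invariant form on the abelian ideal $\lie w$. Its kernel is a line preserved by $\ad x_1$, so it is $\R x_4$. Thus $D$ is traceless on $\lie w/\R x_4$, that is, $a+2b=0$. Also $x_2$ occurs in $Y$, because $\omega(Y,\bar Y)\neq0$; so $t=b$. These two equations force $a=b=0$, a contradiction.

Hence $x_1$ occurs in $Y$, and $t=a$. This gives $b=-a$, so the diagonal entries are $a,-a,0,a$. Replace $x_1$ and $x_2$ by their components in the generalized eigenspaces of $a$ and $-a$, and redefine $x_3,x_4$ by the brackets above. Then $x_2,x_3,x_4$ are eigenvectors and $Dx_1=ax_1+\epsilon x_4$. Replacing $T$ by $T+\epsilon x_3$ makes $D$ diagonal, and the basis $(x_4,x_3,x_2,-x_1,-T/a)$ identifies $\lie g$ with $D_{15}(-1)$.
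\end{proof}

\section{Lie algebras with small nilradical}

Let $\lie g$ be solvable, with nilradical $\lie n$ of dimension $k$. By Lie's theorem, $\lie g$ acts on $\lie n_\C$ by triangular matrices. Their diagonal entries are linear maps $\lambda_1,\dotsc,\lambda_k\colon\lie g\to\C$, called \emph{weights}, which are permuted by conjugation. Since $[\lie g,\lie g]\subset\lie n$, we have $\tau=\sum\lambda_j$, and $\ad x$ is nilpotent exactly when all the $\lambda_j(x)$ vanish. So the weights span the complexified annihilator of $\lie n$, which has dimension $5-k$. In particular, $k\geq3$.

\begin{proposition}\label{prop:small}
A solvable hypo Lie algebra with three-dimensional nilradical is isomorphic to $D_{18}(-1,-1)$, $D_{20}(-2,0)$, $D_{22}$ or $\lie e(2)\oplus\lie{aff}(\R)$.
\end{proposition}
\begin{proof}
The three weights span a space of dimension two. We shall find in each case that they are distinct and nonzero, so we first describe $\lie g$ under this assumption. Choose $x\in\lie g$ on which they take distinct nonzero values. Then $\ad x$ is invertible on $\lie n$, so $\lie a=\ker\ad x$ is a subalgebra complementary to $\lie n$. It is abelian, because $[\lie a,\lie a]\subset\lie a\cap\lie n$, and it preserves the three eigenlines of $\ad x$ in $\lie n_\C$. Thus $\lie g=\lie n\rtimes\lie a$, where $\lie a$ is a two-dimensional space of derivations acting diagonally on $\lie n_\C$ through the weights.

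If $\lie n=\lie h_3$, the weights are $\lambda,\mu$ on the quotient by the centre and $\lambda+\mu$ on the centre. Here $\lambda$ and $\mu$ are independent, so $\tau=2(\lambda+\mu)\neq0$.

Suppose first that $\tau=0$. Then $\lie n=\R^3$ and the weights add up to zero, so any two of them are independent. If they are real, $\lie a$ consists of all traceless diagonal matrices, and $\lie g\cong D_{18}(-1,-1)$. If not, $\lie a$ acts on $\lie n=\R\oplus\C$ by the maps $(-2\re\zeta,\zeta)$, $\zeta\in\C$, and $\lie g\cong D_{20}(-2,0)$.

Now suppose $\tau\neq0$, and take $X,Y$ as in Lemma~\ref{lemma:trace}. Since $Y=[X,Y]$ lies in $\lie n_\C$, the form $\omega|_{\lie n}$ is nonzero, and its kernel $\lie k$ is a line.
\begin{itemize}
\item If $\lie n=\R^3$, then $\omega|_{\lie n}$ is invariant. So $\lie k$ is an ideal, the weights on $\lie n/\lie k$ are of the form $\lambda$ and $\mu=-\lambda$, and the weight on $\lie k$ is $\tau$. The forms $\lambda$ and $\tau$ are independent.
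\item If $\lie n=\lie h_3$, with centre $\R z$, then \eqref{eqn:closed} gives
\[\omega([x,y],z)=-(\lambda+\mu)(x)\,\omega(y,z),\qquad x\in\lie g,\ y\in\lie n.\]
As $-(\lambda+\mu)$ is not one of the weights $\lambda,\mu$ of $\lie n/\R z$, the functional $\omega(\cdot,z)$ vanishes on $\lie n$. So $\lie k=\R z$.
\end{itemize}
In both cases the weights are distinct and nonzero. The weights on $\lie n/\lie k$ are $\lambda$ and $\mu$, and $(\lambda+\mu)(X)$ is $0$ or $\frac12$.

If $\lambda$ and $\mu$ were real, $\lie g$ would act diagonally on $\lie n/\lie k$ in a real basis. Both components of $Y$ in this basis would be nonzero, since $\omega(Y,\bar Y)\neq0$. Then $[X,Y]=Y$ would give $\lambda(X)=\mu(X)=1$, which is impossible.

Hence $\mu=\bar\lambda$, and $\lie n=\lie k\oplus\C$ as an $\lie a$-module. In the abelian case $\lie a$ acts by the maps $(s,i\theta)$ with $s,\theta\in\R$, so $\lie g\cong\lie e(2)\oplus\lie{aff}(\R)$. In the Heisenberg case it acts by the maps $(2\re\zeta,\zeta)$ with $\zeta\in\C$, so $\lie g\cong D_{22}$.
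\end{proof}

We can now assemble the classification.

\begin{theorem}[Conti, Fern\'andez, Santisteban \cite{CFS}]\label{thm:main}
The five-dimensional solvable real Lie algebras that admit a hypo structure are, up to isomorphism, exactly those in Tables~\ref{table:almostabelian} and~\ref{table:nine}.
\end{theorem}
\begin{proof}
These Lie algebras are solvable, and they are hypo by Propositions~\ref{prop:almostabelian} and~\ref{prop:nine}. Conversely, let $\lie g$ be solvable and hypo. If the nilradical has dimension three, apply Proposition~\ref{prop:small}. If it has dimension four, apply Proposition~\ref{prop:almostabelian}, \ref{prop:h3R} or~\ref{prop:n4}.

If $\lie g$ is nilpotent, choose a two-dimensional ideal $\lie b$. It is abelian, and $\lie g$ acts on it by strictly triangular matrices, so its centralizer is an ideal of codimension at most one. Hence some ideal $\lie u$ of codimension one contains $\lie b$ in its centre. The centre of $\lie n_4$ is a line, so $\lie u$ is $\R^4$ or $\lie h_3\oplus\R$, and Proposition~\ref{prop:almostabelian} or~\ref{prop:h3R} applies.
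\end{proof}

\begin{remark}
The list in \cite{CFS} has two further entries, both isomorphic to Lie algebras in our tables. The first is $A_{5,17}(p,-p,-1)$, which becomes $A_{5,17}(p,-p,1)$ on changing the sign of $e_4$. The second is
\[D_4(-1/2,-3/2)=\left(-\tfrac12e^{15}-e^{23},-e^{25},\tfrac12e^{35},\tfrac32e^{45},0\right),\]
which becomes $D_4(-2,3)$ in the basis $(-e_1,e_3,e_2,e_4,-2e_5)$. Setting $p$ or $r$ equal to zero in Table~\ref{table:almostabelian} only reproduces other rows. Thus the two lists describe the same Lie algebras.
\end{remark}

\end{document}
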